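# Counting orthogeodesics and closed geodesics in concave cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic number of orthogeodesics and of closed geodesics which avoid a family of collars in a hyperbolic manifold. On surfaces the collars can have any size, provided the growth is exponential. In higher dimensions we treat all sufficiently small cusp neighborhoods. In particular, we solve the counting problem of Basmajian, Parlier and Tan for the prime orthogeodesics of finite gradings with a hyperbolic model surface. The main ingredient is a way of cutting geodesics into pieces which can be freely recombined, although the geodesics may graze the collars.

## 1. Introduction

Every identity on a hyperbolic surface comes with a counting problem: how many of its terms have length at most $L$? Basmajian's identity [Ba] is indexed by all orthogeodesics, and their number is asymptotic to an exponential [PP]. McShane's identity [Mc] is indexed by simple objects, which have polynomial growth [MR, Mi].

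Basmajian, Parlier and Tan [BPT] found a family of identities between these two. Give each boundary element of a hyperbolic surface $X$ a positive integer $k_i$, its *grade*. The $k_i$-th *natural collar* is the region a geodesic has to enter in order to wrap $k_i$ times around that element. Removing these collars leaves the *concave core* $V_{\vec k}(X)$, and

$$\sum_{\mu\in\mathcal O'_{\vec k}(X)}\lambda_{\vec k}(\mu)=\ell(\partial V_{\vec k}(X)).$$

Here $\mathcal O'_{\vec k}(X)$ is a set of orthogeodesics of the core, called *prime*. They correspond to the geodesic segments between cone points, with no cone point in their interior, on a *model surface* with cone angles $\pi/k_i$. In [BPT, Section 8.1] it is observed that their growth is roughly exponential when the model is hyperbolic, and the problem of finding exact asymptotics is raised.

We measure lengths in the core. We take grades to be finite, and the collars to be nonempty, with disjoint embedded closures.

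**Theorem 1.1.** *Let $X$ be a $\vec k$-admissible surface, with any combination of boundary geodesics, cusps and cone points, whose model surface is hyperbolic. There are $C,\delta>0$ such that*
$$\#\{\mu\in\mathcal O'_{\vec k}(X):\ell(\mu)\le L\}\sim Ce^{\delta L}.$$

This gives the exact speed of convergence of the cusp identities.

**Corollary 1.2.** *If moreover all boundary elements are cusps, then $\delta<1$ and*
$$\ell(\partial V_{\vec k}(X))-\sum_{\ell(\mu)\le L}\lambda_{\vec k}(\mu)\sim\frac{C\delta}{1-\delta}\,e^{-(1-\delta)L}.$$

Most of the proof needs neither natural collars nor dimension two. By a *concave core* we will mean any compact hyperbolic manifold $V$ with round, strictly concave boundary (see Section 2). Let $N(L)$ be the number of its oriented orthogeodesics, and $\pi(L)$ the number of its oriented primitive closed geodesics, of length at most $L$.

**Theorem 1.3.** *Let $V$ be any concave core of dimension $2$. Then $N$ and $\pi$ have the same exponential growth rate $\delta\ge0$. If $\delta>0$, there are $C>0$ and integers $m\ge0$, $m'\ge1$ such that*
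$$N(L)\sim CL^me^{\delta L}\qquad\text{and}\qquad \pi(L)\sim m'\,\frac{e^{\delta L}}{\delta L}.$$

**Theorem 1.4.** *Let $M$ be a noncompact hyperbolic $n$-manifold of finite volume, $n\ge2$. Let $V$ be obtained by removing a sufficiently small horoball neighborhood of each cusp. There are $C>0$, $\delta>n-\frac32$ and an integer $m'\ge1$ such that*
$$N(L)\sim Ce^{\delta L}\qquad\text{and}\qquad \pi(L)\sim m'\,\frac{e^{\delta L}}{\delta L}.$$

On the thrice punctured sphere these are Diophantine statements. Theorem 1.3 counts the closed geodesics of Markov value at most $t$ for every $t>3$, since $\delta>0$ in this range [Mo]. For orthogeodesics we obtain the following, where $\|\cdot\|$ is the distance to the nearest integer.

**Corollary 1.5.** *Let $0<c\le\frac14$. The number of reduced fractions $p/q\in[0,1)$ with $q\le Q$ and*
$$x\,\|xp/q\|\ge c\quad\text{for all integers } 0<x<q$$
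*is asymptotic to $CQ^{2\delta}(\log Q)^m$, for some $C,\delta>0$ and an integer $m\ge0$. If $1/c$ is an even integer, or if $c$ is small enough, then $m=0$.*

Hensley [He] counted the fractions with bounded partial quotients. His condition is imposed one digit at a time, whereas each inequality above involves all the digits.

The same difference separates our theorems from the classical ones. The methods of Lalley [La] and Parry–Pollicott [PaPo] use a subshift of finite type, and [PP] counts all common perpendiculars. In a concave core, a geodesic can come arbitrarily close to the boundary, and whether it survives then depends on its remote past and future. For natural collars this does happen (Section 5). Holes which are not Markov have been studied through escape rates and conditionally invariant measures, notably for small holes in Anosov maps and billiards [CMT, DWY].

Our approach is to attach to each near miss of the boundary a stretch of the geodesic which is long enough to certify the miss. We cut the geodesic at places which are essentially outside these stretches. The resulting pieces can be recombined freely, and long pieces are exponentially rare, because grazing is a condition of codimension one. This construction is in the spirit of the towers of Young [Yo], Buzzi [Bu] and Climenhaga [Cl]. The analysis which follows it uses the transfer operator methods of [La, PaPo]. To remove the factor $L^m$, we show that a geodesic can make a U-turn around a collar and go back the way it came. In Theorem 1.1, this step uses the exact width of the natural collars.

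**Organization.** Section 2 contains the setup and notation. In Section 3 we code geodesics and cut them into pieces, and in Section 4 we show that long pieces are rare. Section 5 is about visibility and U-turns. We prove Theorems 1.3 and 1.4 in Section 6. In Section 7 we return to prime orthogeodesics and say what is left open.

## 2. Basic setup and notation

### 2.1. Basic setup

Put $d=n-1$. An *obstacle* in $\mathbb H^n$ is an open ball, an open horoball, or the open $r$-neighborhood of a half-space for some $r>0$. A *concave core* is a compact connected hyperbolic $n$-manifold $V$ with nonempty boundary, which near each boundary point is isometric to the complement of an obstacle.

A geodesic of the hyperbolic metric is *free* if it is contained in $V$. It may be tangent to $\partial V$. An *orthogeodesic* is a compact free geodesic orthogonal to $\partial V$ at both ends. We develop free geodesics into $\mathbb H^n$ together with a small neighborhood, and never need a global uniformization. Cone points inside the collars therefore cause no trouble.

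We use three standard facts about $\mathbb H^n$.

- **(H1)** Two geodesics which are within distance $D$ at two places are $C_De^{-t}$-close between them, at distance at least $t$ from both. One of the places can be replaced by the condition that the geodesics have the same ideal endpoint, or are normal to the same obstacle.
- **(H2)** A sequence of points which is a uniform quasigeodesic on every stretch of a sufficiently large fixed length stays within uniformly bounded distance of a geodesic. If its first or last stretch follows a normal to an obstacle, the geodesic can be taken normal to that obstacle.
- **(H3)** Let $x,y,z$ lie, in this order, within distance $D$ of a geodesic ending normally at an obstacle or at an ideal point. If $b$ is the distance to the obstacle, or a Busemann function of the point, then $b(x)-b(y)=d(x,z)-d(y,z)+O_D(e^{-d(y,z)})$.

A *hypersphere* is a round sphere of dimension $d-1$ in $\partial\mathbb H^n$. For $n=2$ it is a pair of points. The letter $C$ denotes constants which can change from line to line.

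### 2.2. Notation

| Definition | Section | Notation |
|---|---|---|
| Edges of the screens | 3.1 | $E$ |
| Length of a word, growth rate of words | 3.1 | $\lvert u\rvert$, $\delta$ |
| Clearance and radius at a crossing | 3.2 | $c_i$, $\rho_i$ |
| Smallest allowed radius | 3.2 | $J$ |
| Graph of blocks | 3.3 | $\mathcal G$ |
| A component of $\mathcal G$ and its reverse | 3.3 | $H$, $\bar H$ |
| Sets of endpoints coming from a component | 4.2 | $\Lambda^\pm$ |
| Transfer operator | 6.1 | $\mathcal L_s$ |

## 3. Words, clearance and cuts

### 3.1. Screens and words

A *screen* is a closed totally geodesic $d$-simplex of diameter less than $\frac14$, lying in an embedded convex ball in the interior of $V$. A free segment meets $\partial V$ in isolated points. So by compactness we can fix finitely many screens, in general position, such that every free segment of length $1$ meets one of them transversally.

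Let $E$ be the union of their boundaries and their pairwise intersections. It is a finite union of small convex sets of dimension at most $d-1$. Fix a center and a chart for each screen. Fix $\epsilon_0>0$ such that the $2\epsilon_0$-neighborhood of $\partial V$ is an embedded collar missing the screens.

A *crossing* of a free geodesic is a transverse intersection with a screen. We number the crossings consecutively, allowing any order for simultaneous ones. The passage from one crossing to the next gives a *letter*, which records the two screens and the isometry relating their charts along the passage.

An orthogonal end gives an *end letter*, which records the nearest screen and the position of the obstacle in its chart. Beyond an end letter we write infinitely many blanks. There are finitely many letters, because passages have length at most $1$.

The resulting string is the *code* of the geodesic. A *word* is a part of a code with finitely many crossings, and a free segment in whose code it occurs is a *carrier* of it. A word can be developed into $\mathbb H^n$. Its length $|u|$ is the distance between the centers of its first and last screens. Length is additive up to a bounded error, and a word with $N$ crossings satisfies

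$$N/C-C\le |u|\le N+1.\tag{1}$$

From now on,

$$\delta=\limsup_{T\to\infty}\frac1T\log\big(1+\#\{u:|u|\le T\}\big).$$

A closed geodesic is determined by a period of its code. An orthogeodesic is determined by its code, apart from the finitely many with no crossing. So $N(L)$ and $\pi(L)$ have growth rate at most $\delta$.

### 3.2. Safe windows

Take the part of a free geodesic within distance $3$, along the geodesic, of the foot of the center of its $i$-th screen. Discard the arcs of length $\epsilon_0$ at orthogonal ends. The *clearance* $c_i$ is the distance from what remains to $E\cup\partial V$.

The *$r$-window* at a crossing consists of the $r$ symbols before it and the $r$ symbols after it. A geodesic of $\mathbb H^n$ *follows* a developed window *within $D$* if on each side it passes within $D$ of the outermost screen. On a side with an end letter we ask instead that it be normal to the obstacle.

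By (H1) and (1) there is $\theta<1$ with the following property. A geodesic which follows an $r$-window within $D$ is $C_D\theta^r$-close to any carrier, within distance $4$ of the central screen. In particular, the central clearances of two carriers differ by at most $C\theta^r$.

Let $J$ be a large integer. It will be fixed in Proposition 4.2, and until then constants are independent of it.

**Definition 3.1.** An $r$-window with $r\ge J$ is *safe* if every carrier has central clearance at least $\theta^{r/2}$. The *radius* $\rho_i$ of a crossing in a word or code is the least $r\ge J$ such that the $r$-window at $i$ is safe or does not fit in the word. If there is no such $r$, then $\rho_i=\infty$.

If $\rho_i>J$, the windows of radius from $J$ to $\rho_i-1$ are unsafe, so every carrier satisfies

$$c_i\le C\theta^{\rho_i/2}.\tag{2}$$

Conversely, a positive lower bound on $c_i$ gives an upper bound on $\rho_i$.

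**Lemma 3.2.** *Let $J$ be large. Consider a bi-infinite string of letters and blanks in which every crossing is the center of a safe window. Then it is the code of a unique free geodesic, whose ends are infinite or orthogonal.*

*Proof.* Each $J$-window has a carrier, so the developed centers form a local quasigeodesic. By (H2), one geodesic $\eta$ of $\mathbb H^n$ follows all the windows within some $D$ which is independent of $J$.

Let $\gamma$ carry a safe $r$-window at $i$. Near this crossing, $\eta$ is $C_D\theta^r$-close to $\gamma$. For large $J$ this is less than half the clearance of $\gamma$. Hence this part of $\eta$ maps into $V$, and it can be moved to $\gamma$ through geodesic segments which miss $E$. At an orthogonal end, $\eta$ is a normal arc in the collar of $\partial V$.

During such a motion, a crossing can only appear or disappear at the boundary of a screen. Two crossings can only change order at an intersection of screens. So $\eta$ and $\gamma$ have the same letters on either side of $i$.

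These local maps to $V$ agree in the charts of consecutive screens. They define a free geodesic with the required code. It is unique because the string determines both of its ends in $\mathbb H^n$. ∎

### 3.3. Cuts and the graph

**Definition 3.3.** A crossing $t$ in a word or code is a *cut* if its $J$-window fits and
$$\rho_i\le |i-t|+J\quad\text{for all crossings } i.$$
Its $J$-window is called its *state*.

Cut a word or code at all its cuts, and let each *piece* keep $J$ symbols beyond each cut which bounds it. A piece between two cuts is a *block*. A piece from an orthogonal start to a cut is a *head*, and a piece from a cut to an orthogonal finish is a *tail*. A word without cuts is a single piece.

The definition has two consequences.

- In a block, head or tail, each crossing up to the bounding cuts has its safe window inside the piece.
- Suppose a crossing $s$ strictly inside a piece fails to be a cut because $\rho_i>|i-s|+J$. Then $i$ is inside the same piece, since otherwise $i$ would also rule out the cut between $i$ and $s$.

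Let $\mathcal G$ be the directed graph whose vertices are the states and whose edges are the blocks. It has finitely many vertices and countably many edges. A *complete path* is a path which on the left is infinite or preceded by a matching head, and on the right is infinite or followed by a matching tail.

**Proposition 3.4.** *Every complete path is the code of a free geodesic, whose cuts are exactly the junctions of the path. In particular, orthogeodesics with a cut correspond bijectively to triples consisting of a head, a finite path and a tail. Primitive closed geodesics with a cut correspond bijectively to primitive cycles.*

*Proof.* Overlap the pieces along their common states. By the first observation above, every crossing keeps its safe window and its radius. So Lemma 3.2 applies, and the junctions are cuts. By the second observation there are no other cuts. A geodesic with a cut has positive clearance everywhere, so it has only one code. ∎

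By a *component* we mean a strongly connected component of $\mathcal G$. All our definitions are symmetric under reversal of orientation, so each component $H$ has a reverse $\bar H$.

## 4. Grazing geodesics are rare

In this section and the next two we assume that

$$\delta>d-1.\tag{3}$$

### 4.1. Counting pieces

**Lemma 4.1.** *There is $\epsilon_1>0$ such that the free segments which stay $\epsilon_1$-close to a given free segment of length $T$ carry at most $C(T+1)^C$ words.*

*Proof.* Extend $V$ by a collar and develop a thin tube around the given segment. It meets $O(T+1)$ screens. Work in the Klein model. Which of these screens a line crosses, and in which order, is decided by the signs of $O((T+1)^2)$ polynomials of bounded degree in a bounded number of variables. The number of sign patterns is polynomial in the number of polynomials [PR]. So is the number of ways of choosing where the word starts and stops. ∎

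Call a word *grazing* if the intervals $[i-\rho_i,i+\rho_i]$ with $\rho_i>J$ cover at least a tenth of its crossings. In a piece, these intervals cover all but $4J+2$ crossings. So all but finitely many pieces are grazing.

**Proposition 4.2.** *If $J$ is large, there is $\delta'\in(0,\delta)$ such that the number of grazing words of length at most $T$ is $O(e^{\delta'T})$.*

*Proof.* Let $u$ be a grazing word with $N>J$ crossings and $T-1<|u|\le T$. Replace each $\rho_i$ by $\min(\rho_i,N)$. Then (2) still holds.

By the Vitali covering lemma, there are disjoint intervals $[i-\rho_i,i+\rho_i]$ with $\rho_i>J$ whose radii add up to a definite proportion of $N$. Reverse $u$ if necessary and discard some of them, so that this remains true with all centers in the first half of $u$.

Put $D_i=a\rho_i$, for a small constant $a>0$. On a carrier of $u$, call the arc of length $D_i$ which starts at crossing $i$ a *stretch*. By (1) and (2), if $a$ is small and $J$ is large, then:

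- the stretches are disjoint, lie within $u$, and have total length at least $\kappa T$, where $\kappa>0$ is independent of $J$;
- $c_i\le e^{-D_i}$;
- either $u$ has an orthogonal start, or it extends for a length at least $D_i$ before crossing $i$.

The last point holds because the $(\rho_i-1)$-window fits in $u$.

*Claim.* Given $u$ up to crossing $i$, there are at most $CD^Ce^{(d-1)D}$ possible words for a stretch of length $D=D_i$.

We work in the chart of the $i$-th screen. Consider the geodesics normal to the initial obstacle if there is one, and otherwise those through the center of the first screen. In the Klein model this is the $d$-dimensional pencil of lines through a point of projective space. By (H1), every possible carrier is $Ce^{-D}$-close, near crossing $i$, to a line of the pencil.

The carrier passes within $e^{-D}$ of one of boundedly many convex pieces of $E$ or obstacles. In the case of an obstacle, it is free for a time $\epsilon_0$ on either side of this point. By strict convexity, its signed distance to the obstacle attains its minimum there, with a value in $[0,e^{-D}]$.

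So the carrier is $Ce^{-D}$-close to a line of the pencil which meets that piece of $E$, or is tangent to that obstacle. These lines lie on a hyperplane or a quadric in the pencil. We can therefore divide the possible carriers into $Ce^{(d-1)D}$ classes, within each of which they stay $\epsilon_1$-close for time $D$. Lemma 4.1 proves the claim.

There are at most $N/J$ stretches. Their positions in the word, and the integer parts of the lengths of all resulting subwords, can be chosen in $e^{o(1)T}$ ways, where $o(1)\to0$ as $J\to\infty$. Given these data, we choose the subwords from left to right.

Fix $\epsilon>0$. A subword of length $t$ between stretches has at most $C_\epsilon e^{(\delta+\epsilon)t}$ possibilities. For a stretch we use the claim. Since each $D_i\ge aJ$, the constants and polynomial factors contribute $e^{o(1)T}$. By (3), the total is at most a constant times

$$\exp\big((\delta+\epsilon-\kappa(\delta-d+1)+o(1))\,T\big).$$

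Choose $\epsilon$ small and then $J$ large. ∎

We now fix $J$, and allow constants to depend on it.

### 4.2. Maximal components

Every word consists of a path in $\mathcal G$ and at most two further pieces. A path has boundedly many edges which join different components. By Proposition 4.2, the paths in some component have growth rate $\delta$. None has a larger rate, by Proposition 3.4. We call the components with rate $\delta$ *maximal*.

Let $H$ be maximal and let $\epsilon>0$. Any path in $H$ can be completed to a loop at a fixed state by adding a bounded length. So for some arbitrarily large $T$ there is a set $F$ of at least $e^{(\delta-\epsilon)T}$ loops at this state, each of length at most $T$, all with the same number of edges.

Let $K$ be the set of geodesics coded by bi-infinite concatenations of loops in $F$. Their radii are bounded, so their clearances have a positive lower bound $c_K$.

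Develop these geodesics in the chart of a junction between two loops. Let $\Lambda^-$ and $\Lambda^+$ be the sets of their backward and forward endpoints. Any point of $\Lambda^-$ is joined to any point of $\Lambda^+$ by a geodesic of $K$. In particular the two sets are disjoint.

**Lemma 4.3.** *We can choose $F$ so that every nonempty relatively open subset of $\Lambda^\pm$ has upper box dimension as close to $\delta$ from below as we wish, or larger. In particular, by (3), no such subset lies in a finite union of hyperspheres.*

*Proof.* Such a subset of $\Lambda^+$ contains all endpoints whose codes start with some given loops. Fix the past. The next $k$ loops give $|F|^k$ different words, of length at most $k(T+C)+O(1)$.

By (H1) and Lemma 4.1, the endpoints in a ball of radius $e^{-k(T+C)}$ account for only polynomially many of these words. So the upper box dimension is at least $(\delta-\epsilon)T/(T+C)$. The same argument applies to $\Lambda^-$. ∎

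## 5. Visibility and U-turns

Fix a maximal component $H$, a set $K$ as in Lemma 4.3, and a geodesic $\gamma\in K$ with backward endpoint $\xi$. Use the upper half-space model with $\xi=\infty$.

Each downward vertical line is backward asymptotic to $\gamma$. Its upper part therefore maps to the interior of $V$, and we follow it down until it leaves $V$. The obstacles it meets are Euclidean balls with centers at positive height, intersected with $\mathbb H^n$. The *shadow* of an obstacle is the vertical projection of the closed Euclidean ball to $\mathbb R^d$.

### 5.1. Finding an obstacle in full view

**Lemma 5.1.** *If $n=2$, there is an obstacle $O$ such that every vertical over its shadow stays in the interior of $V$ until it reaches $\partial O$.*

*Proof.* Take $x_1<x_2$ in $\Lambda^+$. The verticals over these points never meet $\partial V$. Some vertical between them does, because the strip they bound contains arbitrarily large discs.

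Say that an obstacle is *seen* if some vertical over $[x_1,x_2]$ first meets $\partial V$ on it. This happens at or above the height of its center. The heights of these meeting points are bounded above, and only finitely many obstacles are seen above a given height. So there is a seen obstacle $O$ with a highest center.

Start with a vertical which sees $O$, and move it sideways within the shadow. The property of staying in the interior until $\partial O$ is open, and cannot hold at $x_1$ or $x_2$. At a first failure, the vertical would be tangent to another seen obstacle before reaching $\partial O$. A vertical touches a circle at the height of its center, so this obstacle would have a higher center than $O$. Thus there is no failure. ∎

Now let $V$ be as in Theorem 1.4. The obstacles form a family of horoballs in $\mathbb H^n$. Given any constant $A$, by taking the cusp neighborhoods small enough we can arrange three things.

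1. Distinct horoballs with base points $p,p'$ and Euclidean radii $r,r'$ satisfy $|p-p'|^2\ge A\,rr'$. This says that they are far apart.
2. Each cusp group contains a translation whose Euclidean length $v$, measured on $\partial V$, lies in $[1,2)$.
3. $\delta>d-\frac12$.

For the third, recall that the directions of bounded geodesic rays from a point have Hausdorff dimension $d$ [Da]. So the rays staying in some compact set have dimension greater than $d-\frac12$, and they are free if the cusp neighborhoods are small. By (H1), those sharing an initial word of length $T$ have directions in boundedly many balls of radius $e^{-T}$. Hence $\delta$ is at least this dimension.

In this case we choose $F$ so that $\Lambda^+$ has upper box dimension greater than $d-\frac12$.

**Lemma 5.2.** *If $A$ is large in terms of $n$, there is an obstacle $O$, with base point $p$ and radius $r$, such that no other obstacle of radius at least $r/2$ has a shadow meeting the closed ball $B(p,2r)$.*

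*Proof.* We first find a ball $B(y,R')\subset\mathbb R^d$ which misses all shadows of radius at least $R'/10$.

Suppose there is none. Let $\beta>0$ be small, and consider $\Lambda^+\cap B(x,R)$ for any $x$ and $R$. Each of its points $y$ lies outside all shadows, but within $\beta R$ of a shadow of radius at least $\beta R/10$.

If $A$ is large in terms of $\beta$, then by (1) above at most one of these shadows has radius less than $R$. The points close to it are covered by $C\beta^{1-d}$ balls of radius $\beta R$.

Each remaining point $y$ is within $\beta R$ of a ball $B(z_y,R)$ which misses $\Lambda^+$. Divide these points into boundedly many classes, in each of which $y$ and $z_y$ vary by at most $R/100$. Let $e$ be the unit vector in the direction $z_y-y$ for one member of a class. For any two members, the inequality $|y'-z_y|\ge|y-z_y|-\beta R$ and its mirror image give

$$|(y'-y)\cdot e|\le\tfrac12|y'-y|+C\beta R.$$

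So each class lies within $C\beta R$ of a Lipschitz graph.

Altogether, $\Lambda^+\cap B(x,R)$ is covered by $C\beta^{1-d}$ balls of radius $\beta R$, where $C$ depends only on $d$. Iterating, $\Lambda^+$ has upper box dimension at most $d-1+\log C/\log(1/\beta)$. For small $\beta$ this is a contradiction.

Now take an obstacle with base point $p_0\in B(y,R'/2)$ and radius $r_0$. One exists because parabolic points are dense. If the obstacle $(p_j,r_j)$ fails the conclusion, let $(p_{j+1},r_{j+1})$ be an obstacle responsible for the failure.

Then $|p_{j+1}-p_j|\le 2r_j+r_{j+1}\le5r_{j+1}$. The separation of the horoballs gives $r_{j+1}\ge10r_j$ when $A\ge250$. It follows that $B(p_j,2r_j)\subset B(p_0,4r_j)$. By induction, every shadow in the sequence meets $B(y,R')$, and so $r_j<R'/10$. The radii grow geometrically, so the sequence stops. ∎

### 5.2. Connecting components

**Proposition 5.3.** *Suppose that $n=2$, or that $V$ is as in Theorem 1.4. Then every maximal component lies on a path from a head to a tail.*

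*Suppose that $V=V_{\vec k}(X)$, or that $V$ is as in Theorem 1.4. Then no path joins two distinct maximal components.*

*Proof.* We use the following remark. Let a free geodesic miss $E$, and meet $\partial V$ at most at an orthogonal end. Suppose that each of its infinite ends is asymptotic to a geodesic of $K$ or its reverse. Then its clearances are bounded below and its radii are bounded. Far along each infinite end it has the same code, and the same cuts, as the geodesic it approaches. So it determines a complete path in $\mathcal G$.

*Reaching the boundary.* Let $O$ be given by Lemma 5.1 or 5.2. The vertical through the center of $O$ stays in the interior of $V$ until it meets $\partial O$ orthogonally.

Replace it by the normal to $O$ from a nearby point $\xi'\in\Lambda^-$. Outside a fixed compact part, this normal stays within $c_K/2$ of a geodesic of $K$. On the compact part it still misses $\partial V$, except at its end. It meets $E$ there only if $\xi'$ lies on one of finitely many hyperspheres, which we avoid by Lemma 4.3.

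So $H$ leads to a tail. Applying this to $\bar H$ and reversing, some head leads to $H$.

*Turning around a natural collar.* The widths of the natural collars [BPT, Definition 3.3] have the following meaning. Let $b$ be the isometry preserving $O$ which corresponds to $k$ turns around the boundary curve, where $k$ is its grade. Then, for any ideal point $\xi$ outside the closure of $O$, the geodesics from $\xi$ to $b^{\pm1}\xi$ are tangent to $O$.

These are the verticals over the two ends of the shadow, and $b$ carries one point of tangency to the other. By Lemma 5.1, both verticals are free down to these points. They therefore arrive at the same point of $\partial V$ from opposite directions. Together they form a complete free geodesic which touches $\partial V$ once, and which develops to the geodesic from $\xi$ to $b\xi$. Its reverse develops to the geodesic from $\xi$ to $b^{-1}\xi$.

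Take $\xi'\in\Lambda^-$ close to $\xi$ and different from it. The points $b^{\pm1}\xi'$ are displaced from the two ends of the shadow in the same direction, so one of them is outside it. The vertical over that point is a complete geodesic in the interior of $V$. It is backward asymptotic to $\gamma$, and forward asymptotic to the reverse of a geodesic of $K$. As before, it misses $E$ for all but finitely many nearby $\xi'$. So $H$ leads to $\bar H$.

*Turning around a small cusp neighborhood.* Let $b$ be a translation preserving $O$, of length $v\in[1,2)$. An inversion centered at $p$ shows that $|b^{\pm1}\xi-p|=2r/v\in(r,2r]$. It also shows that the vertical over $b^{\pm1}\xi$ is closest to $O$ at height $2r/v>r$.

By Lemma 5.2, both verticals stay in the interior of $V$ down to this height. The lower part of the vertical over $b\xi$ is the image under $b$ of the reversed upper part of the vertical over $b^{-1}\xi$. So the whole geodesic from $\xi$ to $b\xi$ lies in the interior. Move its endpoint to $b\xi'$, with $\xi'\in\Lambda^-$ close to $\xi$ and off finitely many hyperspheres. Again $H$ leads to $\bar H$.

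In both cases the same argument applies to $\bar H$, so $H=\bar H$ for every maximal component. A path from one maximal component to another can then be reversed, and the two coincide. ∎

## 6. Proof of the asymptotics

### 6.1. The transfer operator

Delete the states which lie on no complete path. For a path $p$, let $|p|$ be the distance between the centers at its first and last cuts. For a component $H$ which contains a cycle, put

$$Z^H_k(\sigma)=\sum_{p\text{ in }H\text{ with }k\text{ edges}}e^{-\sigma|p|},\qquad P_H(\sigma)=\lim_{k\to\infty}\frac1k\log Z_k^H(\sigma).$$

By Proposition 4.2, $P_H$ is finite and convex on $(\delta',\infty)$. By (1), it decreases at a definite rate. Hence $P_H(\delta)\le0$, with equality exactly when $H$ is maximal. The corresponding sum $Z_k$ over all of $\mathcal G$ has growth rate $P=\max_HP_H$.

Any two paths in $H$ can be joined by a path from a fixed finite list. This gives $Z^H_k(\sigma)\le Ce^{kP_H(\sigma)}$, uniformly for $\sigma\in[\delta,\delta+1]$. Consequently

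$$\sum_{p\text{ in }H}e^{-\sigma|p|}=O\Big(\frac1{\sigma-\delta}\Big)\quad\text{as }\sigma\downarrow\delta,\tag{4}$$

and this sum stays bounded if $H$ is not maximal.

Let $\Omega$ be the set of paths which start at a state and are either infinite or end with a tail. Two distinct elements with the same initial state and exactly $k$ initial edges in common are at distance $\theta^k$. Elements with different initial states are at distance $1$.

Each $\omega\in\Omega$ determines an obstacle or an ideal point. Let $b_\omega$ be the distance to it, or a Busemann function of it. For an edge $e$ preceding $\omega$, with centers $o_-$ and $o_+$ at its two cuts, set

$$\tau(e\omega)=b_\omega(o_-)-b_\omega(o_+).$$

For a head $u$ preceding $\omega$, with obstacle $O$ and with center $o$ at its cut, set

$$h(u,\omega)=\min_{\partial O}b_\omega-b_\omega(o).$$

Write $\tau_k$ for the sum of $\tau$ over the first $k$ shifts. For a path $p$ with $k$ edges,

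$$\tau_k(p\omega)=|p|+O(1),\qquad h(u,\omega)=|u|+O(1).$$

By (H3), after increasing $\theta$ in the metric if necessary, both are Lipschitz in $\omega$, uniformly in $p$ and $u$. The sum of $\tau$ around a cycle is the length of the corresponding closed geodesic. The orthogeodesic with head $u$, path $p$ and tail $z$ has length

$$h(u,pz)+\tau_k(pz)+b_z(o),\tag{5}$$

where $o$ is the center at the last cut.

On bounded Lipschitz functions on $\Omega$, define

$$\mathcal L_sf(\omega)=\sum_ee^{-s\tau(e\omega)}f(e\omega).$$

This operator depends analytically on $s$ for $\operatorname{Re}s>\delta'$. We use the same notation for the analogous operator on the set $\Omega_H$ of infinite paths in a component $H$.

**Lemma 6.1.** *On $\Omega$ or on $\Omega_H$, the inverse $(1-\mathcal L_s)^{-1}$ is holomorphic for $\operatorname{Re}s>\delta$ and meromorphic on a larger half-plane. It has no pole on the line $\operatorname{Re}s=\delta$, except possibly at $\delta$.*

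*Proof.* Put $\sigma=\operatorname{Re}s$. The spectral radius is at most $e^{P(\sigma)}$, which gives the first assertion.

In the sum defining $\mathcal L_s^kf(\omega)$, replace each $f(p\omega)$ by the value of $f$ at a fixed point starting with $p$. The result is a norm convergent sum of operators of rank one. The error has norm at most $C_s\theta^kZ_k(\sigma)$. So the essential spectral radius is at most $\theta e^{P(\sigma)}$, which is less than $1$ on a half-plane larger than $\sigma\ge\delta$. The analytic Fredholm theorem gives the meromorphic extension.

Suppose that $\mathcal L_sf=f\ne0$, with $s=\delta+it$ and $t\ne0$. Choose a component $H$ such that $f$ is not identically zero on paths starting in $H$, but vanishes on paths starting in any other component which leads to $H$. On paths starting in $H$, the equation only involves edges of $H$. So $H$ contains a cycle.

If $f$ vanished on $\Omega_H$, then on these paths we would have $|f|\le C\theta^kZ_k^H(\delta)$ for all $k$, which tends to $0$. So $f$ is a nonzero eigenfunction on $\Omega_H$.

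The shift on $\Omega_H$ is finitely irreducible, and $-\delta\tau$ is a summable Hölder potential. By the Ruelle–Perron–Frobenius theorem [MU, Chapter 2], there is a probability measure $\nu$ of full support with $\mathcal L_\delta^*\nu=e^{P_H(\delta)}\nu$. Integrating the inequality $|f|\le\mathcal L_\delta|f|$ shows that $H$ is maximal, and that equality holds everywhere.

A zero of $f$ would then propagate to a dense set, so $f$ has none. Equality in the triangle inequality gives

$$\arg f(\omega)=\arg f(e\omega)-t\,\tau(e\omega)\pmod{2\pi}.$$

Thus all closed geodesics coming from $H$ have length in $\frac{2\pi}t\mathbb Z$.

We rule this out by the usual cross-ratio argument. Let $g$ and $g'$ be the holonomies of two products of loops in $F$. Let $x,x'\in\Lambda^+$ be their attracting fixed points and $y,y'\in\Lambda^-$ their repelling ones. Then

$$\lim_{k\to\infty}\big(\ell(g^kg'^k)-k\ell(g)-k\ell(g')\big)=2\log\frac{|x-y'|\,|x'-y|}{|x-y|\,|x'-y'|}.$$

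Pairs of fixed points are dense in $\Lambda^+\times\Lambda^-$. So the right side lies in $\frac{2\pi}t\mathbb Z$ for all $x,x'\in\Lambda^+$ and $y,y'\in\Lambda^-$. Fix $x$ and $y\ne y'$. By continuity it vanishes for $x'$ near $x$. An open subset of $\Lambda^+$ then lies on a hypersphere, contrary to Lemma 4.3. ∎

### 6.2. Orthogeodesics

**Proposition 6.2.** *Suppose that every maximal component lies on a path from a head to a tail. Then $N(L)\sim CL^me^{\delta L}$ for some $C>0$ and some integer $m\ge0$. If no path joins two distinct maximal components, then $m=0$.*

*Proof.* Put $f_s(\omega)=\sum_ue^{-sh(u,\omega)}$, summed over the heads preceding $\omega$. By Proposition 3.4 and (5),

$$\sum_\mu e^{-s\ell(\mu)}=\sum_{\mu\text{ without cuts}}e^{-s\ell(\mu)}+\sum_{\text{tails }z}e^{-sb_z(o)}\big((1-\mathcal L_s)^{-1}f_s\big)(z).$$

By Proposition 4.2, the first sum on the right, the function $f_s$, and the functional given by summing over tails are analytic for $\operatorname{Re}s>\delta'$.

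By Lemma 6.1, the left side extends meromorphically beyond the line $\operatorname{Re}s=\delta$, with no pole on it other than $\delta$. By hypothesis it diverges for real $s<\delta$. Landau's theorem shows that $\delta$ is a pole, of some order $m+1$. Delange's Tauberian theorem [De] gives the asymptotics.

If no path meets two maximal components, then (4) bounds the series by $C/(s-\delta)$ as $s\downarrow\delta$. So $m=0$. ∎

### 6.3. Closed geodesics

**Proposition 6.3.** *We have $\pi(L)\sim m'e^{\delta L}/(\delta L)$, where $m'$ is the number of maximal components.*

*Proof.* Consider a closed geodesic without cuts, with $N$ crossings in a period and $N$ large. Every crossing is within $\rho_i$ of some $i$ with $\rho_i>J$. If some $\rho_i\ge N/10$, the period centered at $i$ is a grazing word. Otherwise every period is grazing.

So these geodesics are negligible, by Proposition 4.2. So are the cycles in components which are not maximal.

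Fix a maximal component $H$, and consider

$$\Phi(s)=\sum_{\gamma}\sum_{l\ge1}\ell(\gamma)e^{-sl\,\ell(\gamma)},$$

summed over its primitive cycles. We use Ruelle's telescoping argument, as in [PaPo].

For each finite path $p$ in $H$, choose $\omega_p\in\Omega_H$ starting with $p$, and take it to be $ppp\cdots$ when $p$ is a loop. Let $\mathbf 1_p$ be the indicator function of the paths starting with $p$. Then

$$\Phi(s)=\sum_{k\ge1}\ \sum_{p\text{ with }k\text{ edges}}\mathcal L_s^k(\tau\mathbf 1_p)(\omega_p),$$

because only loops contribute.

Let $p'$ be $p$ without its last edge, and put $\Delta_pf=f(\omega_p)-f(\omega_{p'})$. The second term is omitted when $p$ has one edge. Telescoping along the initial segments of each path gives

$$\Phi(s)=\sum_{j\ge1}\ \sum_{p\text{ with }j\text{ edges}}\Delta_p\,(1-\mathcal L_s)^{-1}\mathcal L_s^j(\tau\mathbf 1_p).$$

We have $\|\Delta_p\|\le C\theta^j$ and $\|\mathcal L_s^j(\tau\mathbf 1_p)\|\le C_s(1+|p|)e^{-\sigma|p|}$. So the sum converges in a neighborhood of the line $\operatorname{Re}s=\delta$, away from the poles of the inverse.

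By the Ruelle–Perron–Frobenius theorem, $1$ is a simple eigenvalue of $\mathcal L_\delta$. Let $\psi>0$ be the eigenfunction with $\nu(\psi)=1$. The residue of $(1-\mathcal L_s)^{-1}$ at $\delta$ is the operator $f\mapsto\psi\,\nu(f)/\nu(\tau\psi)$. Hence $\Phi$ has a simple pole with residue

$$\frac1{\nu(\tau\psi)}\sum_{j\ge1}\sum_p\Delta_p\psi\cdot\nu(\tau\mathbf 1_p)=1.$$

The Wiener–Ikehara theorem and partial summation show that $H$ contributes $(1+o(1))\,e^{\delta L}/(\delta L)$ primitive cycles. ∎

*Proof of Theorems 1.3 and 1.4.* For $n=2$, if $\delta=0$ then both counting functions are subexponential. Otherwise (3) holds. In the setting of Theorem 1.4, we saw in Section 5.1 that $\delta>d-\frac12$. Now apply Propositions 5.3, 6.2 and 6.3. ∎

## 7. Prime orthogeodesics and final remarks

### 7.1. Almost every orthogeodesic is prime

Let $V=V_{\vec k}(X)$, with a hyperbolic model surface. We use three results of [BPT].

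1. Prime orthogeodesics are orthogeodesics of $V$, and their number grows exponentially (Section 4 and Observation 8.1).
2. A geodesic loop which turns $k$ times around a boundary element enters its $k$-th natural collar (Proposition 3.4).
3. An orthogeodesic $\mu$ from $\alpha$ to $\beta$ determines an immersed pair of pants $P_\mu$ with boundary elements $\tilde\alpha=\alpha^{k_\alpha}$, $\tilde\beta=\beta^{k_\beta}$ and $\gamma_\mu$. Every orthogeodesic $\eta$ of $V$ which is not prime comes from an orthogeodesic of $P_\mu$, for some prime $\mu$, with its ends on $\tilde\alpha\cup\tilde\beta$ (Section 4).

**Lemma 7.1.** *The number of orthogeodesics of $V$ of length at most $L$ which are not prime is $O\big(L^3N(L/2+C)\big)$.*

*Proof.* Let $\eta$ and $\mu$ be as in the third result. Retract $P_\mu$ to the graph made of the loops $\tilde\alpha,\tilde\beta$ and the bridge $\mu$. Then $\eta$ crosses the bridge $j\ge2$ times. In between, it makes $m_1,\dots,m_{j-1}\ne0$ turns, alternately around the two loops. We choose signs so that the constant sequence $1$ follows $\gamma_\mu$.

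By the second result, a lift of $\eta$ cannot cross its translate under a conjugate of $\tilde\alpha$ or $\tilde\beta$. This forces $m_i=\pm1$.

Compare a lift with its translate under the loop it goes around at step $i$. Leaving this loop, one runs forward and the other backward, and they stay together as long as $m_{i+l}=-m_{i-l}$. If they separate at a step $l$ with $m_{i+l}=m_{i-l}=-m_i$, then they cross.

Call a maximal run of equal signs *interior* if it is neither first nor last. Suppose an interior run has length $l$ and is preceded by a run of length at least $l$. Taking $i$ to be its first position gives a crossing. By symmetry, it cannot be followed by such a run either. So two interior runs cannot be adjacent, and there are at most three runs. This leaves $O(j^2)$ possibilities for $\eta$.

Consider the two seams of $P_\mu$ which join $\gamma_\mu$ to $\tilde\alpha$ and to $\tilde\beta$. By the usual trigonometric formulas, their lengths outside the collars are bounded independently of $\mu$. The arc $\eta$ meets one of these seams at each turn. So it contains $j$ disjoint subarcs, each running from one collar or its seam to the other collar or its seam.

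Each subarc has length at least $\ell(\mu)-C$. These lengths also have a positive lower bound, since only finitely many $\mu$ have $\ell(\mu)\le C+1$. Thus $j\le C\ell(\eta)$ and $\ell(\mu)\le\ell(\eta)/2+C$. Summing over $j$ and $\mu$ proves the lemma. ∎

*Proof of Theorem 1.1.* By the first result above, $\delta>0$. Propositions 5.3 and 6.2 give $N(L)\sim Ce^{\delta L}$. By Lemma 7.1, the orthogeodesics which are not prime are negligible. ∎

*Proof of Corollary 1.2.* Between cusps, the summand is $\lambda_{\vec k}(\mu)=4/(e^{\ell(\gamma_\mu)/2}+1)$ by [BPT, Section 6.2]. Multiplying the two parabolic matrices gives $\cosh(\ell(\gamma_\mu)/2)=2e^{\ell(\mu)}-1$. So $\lambda_{\vec k}(\mu)\sim e^{-\ell(\mu)}$. The identity converges, which forces $\delta<1$, and partial summation gives the remainder. ∎

*Proof of Corollary 1.5.* Remove from $\mathbb H^2$ the horoball above height $1/(2c)$ and its images under the modular group. These are the horoballs of radius $c/x^2$ at the reduced fractions $y/x$. The quotient by $\Gamma(2)$ is a concave core.

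The vertical over $p/q$ gives an orthogeodesic exactly when the stated inequalities hold, and its length is $2\log(q/2c)$. Each fraction in $[0,1)$ accounts for six oriented orthogeodesics. The inequalities hold whenever all partial quotients are $1$ or $2$, so $\delta>0$ and Theorem 1.3 applies.

For $c=1/(2k)$ the collars are the natural collars of grade $k$, so $m=0$ by Propositions 5.3 and 6.2. For small $c$ we use Theorem 1.4. ∎

### 7.2. Final remarks

Several cases are not covered. We have not treated infinite grades or empty collars. The Euclidean models, whose index sets grow quadratically, fall outside the method. In higher dimensions, the proof of Proposition 4.2 needs $\delta>n-2$, since grazing geodesics could otherwise account for all the growth.

We obtain no error term, because Lemma 6.1 does not exclude poles accumulating on the line $\operatorname{Re}s=\delta$. Finally, we do not know whether $m>0$ actually occurs in Theorem 1.3, or whether $m'=1$ for natural collars.
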